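\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand\bc{{\mathbb C}}\newcommand\bz{{\mathbb Z}}
\newcommand\bq{{\mathbb Q}}\newcommand\bl{{\mathbb L}}
\newcommand\zlo{Z_{\mathrm{top},0}}
\newcommand\zmon{\zeta_{\mathrm{mon}}}
\DeclareMathOperator\Eig{Eig}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\rad{rad}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{imc}{Igusa Monodromy Conjecture}
\newtheorem*{hc}{Holomorphy Conjecture}
\newtheorem*{gmc}{Generalized Monodromy Conjecture}
\theoremstyle{definition}
\newtheorem{defini}[thm]{Definition}
\newtheorem{ejem}[thm]{Example}
\newtheorem{paso}{Step}

\title[Poles and eigenvalues of quasi-ordinary series]
{Quasi-ordinary power series: monodromy at every prime,
holomorphy, and allowed forms}
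\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Igusa and topological zeta functions, monodromy,
holomorphy conjecture, quasi-ordinary singularities}

\begin{document}

\begin{abstract}
The aim of this paper is to extend in three directions the theorem of
Artal, Cassou-Nogu\`es, Luengo and Melle on the zeta functions of
quasi-ordinary hypersurfaces of any dimension. We prove the Igusa
monodromy conjecture for them over every $p$-adic field, bad reduction
included, with arbitrary characters and test functions. We prove the
local holomorphy conjecture of Denef; it holds at every prime apart from
one explicit situation, in which it can fail. Finally we prove the
generalized monodromy conjecture of N\'emethi and Veys: for an explicit
class of differential forms containing the standard one, the poles of the
local topological zeta functions give exactly the eigenvalues of the
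monodromy.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\bq_p$, with valuation ring
$\mathcal O$, maximal ideal $\mathfrak p$ and residue field of $q$
elements. Let $\chi$ be a character of $\mathcal O^\times$, extended to
$K^\times$ with value $1$ on a uniformizer. Take a polynomial $h$ in
$(x,z)=(x_1,\dots,x_d,z)$, a polynomial form $\omega=g\,dx\wedge dz$, and
a locally constant function $\Phi$ with compact support. Igusa showed that
\[
I_\Phi(h,\omega,\chi,s):=\int_{K^{d+1}}\Phi\,\chi(h)\,|h|^s\,|\omega|
\]
is rational in $q^{-s}$. We write $I_0$ when $\Phi$ is the indicator
function of $\mathfrak p^{d+1}$. For $h$ defined over a number field $F$
and $\omega=dx\wedge dz$, two conjectures relate this function to the
Milnor fibrations of $h$, see \cite{de1}.

\begin{imc}
For almost all completions $K$ of $F$, every pole $s_0$ gives an
eigenvalue $\exp(2\pi i\Re s_0)$ of the monodromy of $h$ at some point of
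$h^{-1}(0)$.
\end{imc}

\begin{hc}
For almost all completions $K$ of $F$, the function $I_0$ is entire unless
the order of $\chi$ divides the order of such an eigenvalue.
\end{hc}

Most eigenvalues do not come from poles. A third conjecture, see \cite{nv}
and \cite[\S6.3]{ve3}, proposes to recover them by varying the form in the
local topological zeta function. Let $\Eig(h)$ be the set of eigenvalues
which occur at points of $h^{-1}(0)$ arbitrarily close to the origin.

\begin{gmc}
There is a natural class of \emph{allowed} forms, containing the standard
one, such that $\Eig(h)$ is the set of numbers $\exp(2\pi i s_0)$ with
$s_0$ a pole of $\zlo(h,\omega,s)$ for some allowed $\omega$.
\end{gmc}

For plane curves the three statements are theorems of Loeser \cite{lo},
Veys \cite{ve1} and N\'emethi--Veys \cite{nv}. For the first one in higher
dimension we refer to the survey \cite{ve3}, and to \cite{bsz,es} for
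recent results on particular poles. The second one has been studied for
suspensions \cite{dv,aggl}, homogeneous polynomials \cite{rv},
non-degenerate surfaces \cite{cil} and L\^e--Yomdin surfaces \cite{aggl}.
Concerning the third, Veys \cite{ve2} realized every eigenvalue of every
$h$ by a pole, and Cauwbergs and Veys \cite{cv} did so with forms all of
whose poles give eigenvalues. Their construction says nothing about the
standard form. The class of \cite{nv} contains it, and is given by local
conditions on a tree.

A germ $h$ is \emph{quasi-ordinary} if it is the product of a unit, a
monomial $x^N$, and a Weierstrass polynomial in $z$ whose reduced
discriminant is a monomial times a unit. We do not assume $h$ to be
reduced or irreducible. Artal, Cassou-Nogu\`es, Luengo and Melle
\cite{aclm} proved the monodromy conjecture for such germs. Their theorem
covers the local motivic and topological zeta functions, for monomial forms
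which vanish only on $h^{-1}(0)$, and it covers $I_0$ for trivial $\chi$
and almost all $K$.

We say that $\omega$ is \emph{supported on $h$} if $g$ divides a power of
$h$. A polynomial is quasi-ordinary at $P$ if its translate $h(P+\cdot)$
is. For instance, if $h$ is $x^N$ times a monic polynomial in $z$ with
reduced discriminant $x^\delta\varepsilon(x)$, this holds wherever
$\varepsilon\ne0$. We fix an embedding $\overline K\subset\bc$.

\begin{thm}\label{A}
Let $K$ be any $p$-adic field, $\chi$ any character, and $\omega$ a form
supported on $h\in K[x,z]$. Assume that $h$ is quasi-ordinary at all
points of the support of $\Phi$. If $s_0$ is a pole of
$I_\Phi(h,\omega,\chi,s)$, then $\exp(2\pi i\Re s_0)$ belongs to
$\Eig(h(P+\cdot))$ for some $P$ in this support.
\end{thm}

\begin{thm}\label{B}
Let $h\in K[x,z]$ vanish and be quasi-ordinary at $0$, and let $\omega$ be
supported on $h$. Assume that the order of $\chi$ divides the order of no
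element of $\Eig(h)$.
\begin{enumerate}[\rm(1)]
\item Suppose that the tangent cone of $h^{-1}(0)$ at $0$ is not a pair of
hyperplanes conjugate over a ramified quadratic extension of $K$. Then
$I_\Phi(h,\omega,\chi,s)$ is entire for $\Phi=\mathbf 1_{D\times\Delta}$,
where $\Delta\ni0$ is any small disc in $K$ and $D\ni0$ is any cube in
$K^d$ that is small in terms of $\Delta$ and $\chi$.
\item If $h$ and $\omega$ are defined over a number field $F$, then for
almost all completions $K$ of $F$ the function $I_0(h,\omega,\chi,s)$ is
entire for all such $\chi$.
\end{enumerate}
\end{thm}

\begin{thm}\label{C}
Let $h\in\bc\{x,z\}$ be quasi-ordinary, with $h(0)=0$. The allowed forms
of Definition~\ref{allowed} have the following properties.
\begin{enumerate}[\rm(1)]
\item Every form supported on $h$ is allowed.
\item If $\omega$ is allowed and $s_0$ is a pole of $\zlo(h,\omega,s)$,
then $\exp(2\pi i s_0)\in\Eig(h)$.
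\item Every element of $\Eig(h)$ is obtained in this way.
\end{enumerate}
\end{thm}

The allowed forms are monomials in the coordinates, the components of $h$
and its semi-roots, subject to divisibility conditions modelled on those
of \cite{nv}. Two examples mark the limits of these results. The exception
in Theorem~\ref{B} cannot be removed (Example~\ref{ex1}), and
Theorem~\ref{C}(2) is false for $p$-adic zeta functions
(Example~\ref{ex2}).

The guiding idea comes from \cite{aclm}: a candidate pole belongs to a
transversal plane curve, or it is special, and a special one cancels
unless it is special in two directions. In \cite{aclm} the $p$-adic result
is deduced from the motivic one, and this requires good reduction. Here we
write the $p$-adic integrand itself as a telescoping sum over the clusters
of roots of $h$. Each term integrates to a function which is homogeneous
in every $x_l$, however ramified the roots are. For Theorem~\ref{C} we
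also determine $\Eig(h)$, which can be larger than what the transversal
curves show.

\smallskip
{\bf Conventions.} The set $\bq^d$ is ordered coordinatewise. The
monodromy zeta function at the origin is $\zmon(h)$. Unit factors of
$\omega$ play no role. The theorems are immediate when $h$ is a unit times
a monomial in $x$, and we exclude this case.

\section{Quasi-ordinary power series}

\subsection{Clusters and semi-roots}

We recall the tree of roots of $h$, see \cite[\S4]{aclm} and \cite{gg}. By
the Jung--Abhyankar theorem,
\[
h=\mathrm{unit}\cdot x^N\prod_{\zeta\in R}(z-\zeta)^{m_\zeta},
\]
where $R$ is a finite set of series in $x^{1/Q}$ without constant term.
The group $\Gamma=\mu_Q^d$ permutes $R$; its $l$-th factor is denoted by
$\Gamma_l$. For distinct roots, $\zeta-\zeta'$ is a unit times
$x^{\lambda(\zeta,\zeta')}$. Among the three \emph{contacts} $\lambda$ of
three roots, two are equal and the third is at least as large.

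A \emph{cluster} is a set
$B=\{\zeta''\in R:\lambda(\zeta,\zeta'')\ge\lambda_B\}$, where
$\lambda_B=\lambda(\zeta,\zeta')$ for some $\zeta\ne\zeta'$. Clusters and
single roots form a tree under inclusion, so we may speak of the
\emph{children} of $B$ and of its parent $B^\uparrow$. We put
$\lambda_{R^\uparrow}:=0$.

For a cluster or root $B$, let $\xi_B$ be the mean of its elements and
$m_B:=\sum_{\zeta\in B}m_\zeta$. Let $\Gamma_B$ be its stabilizer,
$M_B\supset\bz^d$ the lattice of exponents of $\Gamma_B$-invariant
monomials, and $k_B:=[M_B:\bz^d]$. For a cluster, $n_B$ is the order of
$\lambda_B$ modulo $M_B$. Its children $B'$ satisfy
\[
\xi_{B'}-\xi_B=x^{\lambda_B}(u_{B'}+\text{terms vanishing at }0)
\]
with distinct constants $u_{B'}$, on which $\Gamma_B$ acts through
$\mu_{n_B}$. A child is \emph{central} if $n_B>1$ and $u_{B'}=0$. We have
$M_{B'}=M_B$ for a central child, and $M_{B'}=M_B+\bz\lambda_B$ for the
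others.

If $n_B>1$ and no child is central, we call $\xi_B$ the \emph{leg} of $B$.
Its minimal polynomial is a semi-root of $h$. We add the legs to the tree
in the central position, with multiplicity $0$. The set $\widehat B$
consists of $B$ and the legs of the clusters contained in $B$. A cluster
is \emph{simple} if its children form one $\Gamma_B$-orbit; it then has a
leg.

\subsection{Differential forms}

We consider the forms
\begin{equation}\label{form}
\omega=\prod_{l=1}^dx_l^{\nu_l-1}\prod_{\zeta\in\widehat R}
(z-\zeta)^{c_\zeta-1}\,dx\wedge dz ,
\end{equation}
where the \emph{exponents} $\nu_l,c_\zeta$ are positive integers and
$\zeta\mapsto c_\zeta$ is $\Gamma$-invariant. The exponent of the leg of
$B$ is written $c_B$. Thus $\omega$ is supported on $h$ if and only if all
$c_B=1$, and $\nu_l=1$ whenever $N_l=0$. Put
\[
w_B(s):=1+\sum_{\zeta\in\widehat B}(c_\zeta-1+sm_\zeta),
\]
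so that $w_\zeta=c_\zeta+sm_\zeta$ for a root or a leg. For clusters define
vectors
\begin{equation}\label{Lambda}
\Lambda_{R^\uparrow}(s):=\nu+sN,\qquad
\Lambda_B(s):=\Lambda_{B^\uparrow}(s)+w_B(s)(\lambda_B-\lambda_{B^\uparrow}).
\end{equation}
After the substitution $z=\xi_B+ux^{\lambda_B}$, the leading monomial of
$h^s\omega$ with respect to $\frac{dx}x\wedge du$ is $x^{\Lambda_B(s)}$.

The \emph{punctures} of a cluster $B$ are the $\Gamma_B$-orbits of its
children, its leg if it has one, and a symbol $\infty$. We put
$a_P:=w_{B'}$ for the orbit $P$ of a non-central child $B'$,
$a_P:=w_{B'}/n_B$ for a central child or leg $B'$, and
$a_\infty:=-w_B/n_B$. Then
\begin{equation}\label{sum}
\sum_P(a_P-1)=-2 .
\end{equation}
A simple cluster with $c_B=n_B$ is called \emph{void}. Its three values
$a_P$ are $1,w_{B'},-w_{B'}$.

\subsection{Transversal sections}\label{transv}

Let $n_{B,l}$ be the order of $\lambda_{B,l}$ modulo the $l$-th projection
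of $M_B$. The group $\Gamma_l\cap\Gamma_B$ acts on the children through
$\mu_{n_{B,l}}$; we call its orbits \emph{$l$-orbits}. Let
$\kappa_{B,l}^{-1}\bz$ be the $l$-th projection of $M_B+\bz\lambda_B$, and
write
\[
\kappa_{B,l}\Lambda_{B,l}(s)=\nu_{B,l}+sN_{B,l}.
\]
This equals $\nu_l+sN_l$ if $\lambda_{B,l}=0$. Assume now that
$\lambda_{B,l}>0$, and put $\alpha_{B,l}:=\nu_{B,l}/N_{B,l}$.

Give small generic values to the $x_j$ with $j\ne l$. At the point
$x_l=0$, $z=\xi_B$, we get a germ of plane curve. Its eigenvalues lie in
$\Eig(h)$, because the section is transversal to a Whitney stratification.
The same holds for generic sections in which two of the $x_j$ are kept as
variables.

Let $B_0\supset B$ be the largest cluster with
$\lambda_{B_0,l}=\lambda_{B,l}$, and put $n:=n_{B_0,l}$. The clusters
$C\subset B_0$ with $\lambda_{C,l}=\lambda_{B,l}$ form the
\emph{$l$-node} of $B$. In the Newton--Puiseux resolution of the curve
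they give a single divisor $E_{B,l}$, with numerical data
$(N_{B,l},\nu_{B,l})$. Its coordinate is $u^n$, where
$z=\xi_{B_0}+ux_l^{\lambda_{B,l}}$.

Group the elements of $\widehat B_0$ into classes, two being equivalent if
the $l$-th coordinate of their contact exceeds $\lambda_{B,l}$. The
\emph{marked points} of $E_{B,l}$ are $\infty$ and the orbits of these
classes under $\Gamma_l\cap\Gamma_{B_0}$. If $n>1$, exactly one class is
\emph{fixed}, the one at $u=0$. With $\alpha=\alpha_{B,l}$, put
$b_P:=w_C(-\alpha)$ for the orbit of a class $C$, except that
$b_P:=w_C(-\alpha)/n$ for the fixed class. Put
$b_\infty:=-w_{B_0}(-\alpha)/n$. The residue of $h^{-\alpha}\omega$ along
$E_{B,l}$ has order $b_P-1$ at $P$. Hence, if $N_P$ is the multiplicity of
$h$ on the component meeting $E_{B,l}$ at $P$,
\begin{equation}\label{bP}
b_P\equiv-\alpha N_P\pmod\bz .
\end{equation}

We shall use two remarks on a cluster $C$ of the $l$-node. Distinct
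$l$-orbits of its children lead to distinct marked points. If $n_{C,l}>1$,
then $C$ is reached from $B_0$ through central children, $n_{C,l}=n$, and
the leg of $C$, if any, is the fixed class.

\subsection{Initial clusters}

\begin{defini}
A cluster $B$ is \emph{$l$-initial} if $N_l=0$, $\lambda_{B,l}>0$, and
every root whose contact with $B$ has positive $l$-th coordinate lies in
$\Gamma_lB$. It is \emph{$l$-protected} if it is $l$-initial and is
contained in a cluster which is both $l$-initial and $j$-initial for some
$j\ne l$.
\end{defini}

Let $B_1\supset\dots\supset B_t$ be the clusters with positive $l$-th
coordinate which contain an $l$-initial cluster $B_t$. They are all
$l$-initial, and we call them an \emph{$l$-chain}. Put
$n_k:=n_{B_k,l}$ and $\lambda_k:=\lambda_{B_k,l}$. For $k<t$ the children
of $B_k$ form one $l$-orbit. So $B_k$ is simple, $n_{B_k}=n_k$, and
$w_{B_k}=c_k+n_k(w_{B_{k+1}}-1)$, where $c_k:=c_{B_k}$. Define integers
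\begin{align*}
\beta_1&:=n_1\lambda_1,&
\beta_{k+1}&:=n_kn_{k+1}\beta_k+n_1\cdots n_{k+1}(\lambda_{k+1}-\lambda_k),\\
i_1&:=\nu_l,& i_{k+1}&:=n_ki_k+\beta_k(c_k-n_k).
\end{align*}
Then $\gcd(\beta_k,n_k)=1$, and \eqref{Lambda} gives by induction
\begin{equation}\label{chain}
\nu_{B_k,l}+sN_{B_k,l}=\beta_kw_{B_k}(s)+n_ki_k .
\end{equation}
With $\rho_k:=i_k/\beta_k$, the puncture $\infty$ of $B_k$ therefore
satisfies
\begin{equation}\label{ainf}
a_\infty(-\alpha_{B_k,l})=\rho_k\,n_k/n_{B_k}.
\end{equation}
This number depends only on the exponents $\nu_l,c_1,\dots,c_{k-1}$.

\begin{lema}\label{small}\mbox{}
\begin{enumerate}[\rm(1)]
\item Call $\rho_k$ \emph{small} if $-1/n_k<\rho_k\le1$ and $\rho_k\ne0$.
If $\rho_k$ is small and $c_k\le n_k$, then $\rho_{k+1}$ is small, and
$\rho_{k+1}=1$ only if $\rho_k=1$ and $c_k=n_k$. If $\nu_l=1$, then
$\rho_1$ is small.
\item Any positive value of $i_t$ is attained by exponents
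$\nu_l,c_1,\dots,c_{t-1}$ such that, for each $k<t$, either $c_k=n_k$, or
$n_k\nmid c_k$ and $\rho_k\notin\bz\setminus\{1\}$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) We have $-n_k\beta_k<i_{k+1}\le n_k\beta_k\le\beta_{k+1}/n_{k+1}$.
The middle inequality is an equality only if $\rho_k=1$ and $c_k=n_k$. If
$i_{k+1}=0$, then $n_k\mid c_k$, so $c_k=n_k$ and $i_k=0$, which is
excluded.

(2) Given $i_{k+1}>0$, solve the recursion with $1\le c_k\le n_k$. Then
$i_k>0$. If $c_k<n_k$ and $i_k=j\beta_k$ with $j\in\bz$, replace
$(c_k,i_k)$ by $(c_k+(j-1)n_k,\beta_k)$. Continue by descending induction.
\end{proof}

\section{The topological zeta function}

The next formula is a closed version of the recursion of \cite{aclm},
extended to the forms \eqref{form}. Compare \cite{gv} for irreducible $h$
and \cite{nv} for $d=1$. Put
\[
\Pi_B:=\prod_{l=1}^d\Lambda_{B,l},\qquad
V_B:=2+\sum_P\Big(\frac1{a_P}-1\Big),
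\]
where $P$ runs over the punctures of $B$. Note that $V_B=0$ if $B$ is void.

\begin{prop}\label{formula}
With $B$ running over the clusters modulo $\Gamma$,
\[
\zlo(h,\omega,s)=\frac1{w_R\,\Pi_{R^\uparrow}}
+\sum_B\frac{V_B}{k_Bn_B\,\Pi_B}.
\]
\end{prop}

\begin{proof}
Outside a set of measure zero, an arc $(x(t),z(t))$ has finite orders
$k=\ord x\in\bz_{>0}^d$ and
$\varrho=\max_{\zeta\in\widehat R}\ord(z-\zeta(x))$. The maximum is
attained on a set $\widehat B$, where $B$ is a cluster, root or leg, well
defined modulo $\Gamma$. This set is stable under conjugation of
$t^{1/Q}$. Hence $\langle k,M_B\rangle\subset\bz$ and
$\xi_B(x(t))\in\bc[[t]]$. For given $x(t)$, choosing a conjugate of $B$
amounts to extending the leading coefficients of $x(t)$ to a point $\tau$
of the torus $T_B=\operatorname{Hom}(M_B,\bc^*)$. Write
$z=\xi_B+ut^\varrho+\cdots$. There are two types of arcs.

\emph{Vertex arcs} have $\varrho=\langle k,\lambda_B\rangle$. This is an
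integer, since either $n_B=1$ or the position $u=0$ is occupied by a child
or leg. Let $\delta_B$ be the number of punctures. The pair $(\tau,u)$
lies in the complement of $\delta_B-1$ disjoint tori in $T_B\times\bc$,
whose class is $(\bl-1)^d(\bl+1-\delta_B)$. Up to the factor
$\bl^{-d-1}$, these arcs contribute this class times
$\bl^{-\langle k,\Lambda_B\rangle}$ to the motivic zeta function.

\emph{Edge arcs} have
$\langle k,\lambda_{B^\uparrow}\rangle<\varrho<\langle k,\lambda_B\rangle$,
with no upper bound for a root or leg. Here $\varrho\in\bz$ and $u\ne0$.
They contribute
\[
(\bl-1)^{d+1}\bl^{-\langle k,\Lambda_{B^\uparrow}\rangle
-w_B(\varrho-\langle k,\lambda_{B^\uparrow}\rangle)}.
\]

The topological specialization \cite[\S2.3]{dl1} sends
$(\bl-1)^{\dim\sigma}\sum\bl^{-\ell}$, summed over the lattice points of
an open cone $\sigma$, to $\int_\sigma e^{-\ell}$ for the lattice measure.
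So the two types give
\begin{equation}\label{pieces}
\frac{2-\delta_B}{k_Bn_B\Pi_B}\qquad\text{and}\qquad
\frac1{k_Bw_B}\Big(\frac1{\Pi_{B^\uparrow}}-\frac1{\Pi_B}\Big),
\end{equation}
where $1/\Pi_B:=0$ for a root or leg. It remains to collect the
coefficients of each $1/\Pi_B$.
\end{proof}

\section{The eigenvalues of the monodromy}

\subsection{Curves}

Let $f$ be a germ of plane curve, and consider the dual tree of its total
transform in an embedded resolution. A point $P$ of an exceptional curve
$E$ is an \emph{$f$-point} if the branch of the tree at $P$ contains a
component of the strict transform. If $e\mid N_E$, we call $P$
\emph{$e$-essential} if it is an $f$-point or $e\nmid N_P$. These notions
do not change under further blow-ups. The following argument is of the
kind used in \cite{ve1,ro}.

\begin{lema}\label{curve}
Let $\theta$ be a root of unity of order $e$.
\begin{enumerate}[\rm(1)]
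\item Suppose $\theta\notin\Eig(f)$ and $e\mid N_E$. Then $E$ has at most
two $e$-essential points. If it has two $f$-points, then $e\nmid N_P$ at
both.
\item Suppose $\theta$ is a zero or pole of $\zmon(f)$. Then either some
$E$ with $e\mid N_E$ has at least three $e$-essential points, or $f$ is
the $k$-th power of an irreducible germ with $e\mid k$.
\end{enumerate}
\end{lema}

\begin{proof}
Call \emph{block} a connected component of the subgraph of exceptional
curves with $e\mid N_E$, and \emph{exit} an edge leaving it. By A'Campo's
formula \cite{ac}, the order of $\zmon(f)$ at $\theta$ is the sum over the
blocks of $2-\#\{\text{exits}\}$. An exit is \emph{bad} if it ends at a
multiplicity not divisible by $e$. The other exits end on the strict
transform. Since $N_E$ divides the sum of the neighbouring multiplicities,
a vertex with one bad exit has at least two.

(1) All exits are bad. So each block has exactly two exits, and they start
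at the same vertex. The branch at each essential point contains an exit,
and the branch at an $f$-point with $e\mid N_P$ contains both.

(2) Some block has either one exit or at least three. A single exit is not
bad, and this gives the second alternative. Suppose there are three. If no
exit is bad, the median vertex of three of them has three $f$-points.
Otherwise some $E$ has two bad exits. A third exit gives a third essential
point of $E$, unless it is a bad exit at a vertex $E'\ne E$. In that case
$E'$ also has two bad exits. The branch at $E$ towards $E'$ and the branch
at $E'$ towards $E$ cover the tree, so one of them contains a strict
component.
\end{proof}

On $E_{B,l}$, the finite $h$-points are the marked points whose classes
contain roots of $h$. The point $\infty$ is an $h$-point unless $B_0$ is
$l$-initial. When a form is given, \emph{essential} will mean
$e$-essential for $e$ the denominator of $\alpha_{B,l}$. By \eqref{bP}, a
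point which is not an $h$-point is essential if and only if
$b_P\notin\bz$. This can happen only at $\infty$ and at a fixed leg.

\subsection{General case}

For reduced Weierstrass polynomials, the next lemma is the theorem of
Gonz\'alez P\'erez, McEwan and N\'emethi \cite{gmn}.

\begin{lema}\label{restr}
Suppose $\#R\ge2$. If two of the $N_l$ are positive, then $\zmon(h)=1$.
Otherwise choose $l$ with $N_l>0$ if there is one, and with
$\lambda_{R,l}>0$ if $N=0$. Then $\zmon(h)$ is the monodromy zeta function
of the restriction of $h$ to the $(x_l,z)$-plane.
\end{lema}

\begin{proof}
By \cite{dl2}, the Lefschetz number of the $r$-th power of the monodromy
is the Euler characteristic of the set of polynomial arcs of degree
$\le r$ at the origin with $h\equiv t^r\bmod t^{r+1}$. Consider the part
of this set where $x_l\ne0$ exactly for $l\in I$. We claim that it has
Euler characteristic $0$ if $\#I\ge2$.

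Setting the other $x_j$ equal to $0$ turns $h$ into $0$ or into a
quasi-ordinary germ. So we may assume $I=\{1,\dots,d\}$. Divide the arcs
as in Proposition~\ref{formula}, using $R$ instead of $\widehat R$, and
put $u=0$ if $\varrho\notin\bz$. Then $\varrho\le r$, and the fibres of
the map to $(\tau,u)$ are affine spaces. Let $y\in(\bc^*)^d$ multiply
$\tau(\mu)$ by $y^{Q\mu}$, and for vertex arcs let it multiply $u$ by
$y^{Q\lambda_B}$. The stabilizers are finite, and the leading coefficient
of $h$ is multiplied by a character. As $d\ge2$, a one-parameter subgroup
preserves this coefficient. It has no fixed point, and the claim follows.

Thus only arcs in the planes $(x_j,z)$ count. On such a plane $h$ vanishes
if $N_l>0$ for some $l\ne j$. If $N=0$ and $\lambda_{R,l}>0$ for some
$l\ne j$, it is a unit times $(z-\xi_R)^{m_R}$, so the plane contributes
the same as the $z$-axis. This gives the lemma.
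\end{proof}

\begin{prop}\label{eig}
A root of unity $\theta$ of order $e$ belongs to $\Eig(h)$ if and only if
one of the following holds:
\begin{enumerate}[\rm(a)]
\item $e$ divides some $m_\zeta$ with $\zeta\in R$, or some $N_l>0$;
\item some $E_{B,l}$ with $e\mid N_{B,l}$ has at least three $e$-essential
points;
\item $e\mid m_B$ for some $l$-protected cluster $B$.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (a) is clearly sufficient, and (b) is sufficient by
Lemma~\ref{curve}(1). In (c), a larger $l$-initial cluster is a union of
conjugates of $B$. So we may assume that $B$ is initial for $l$ and $j$.
Take the generic section in the variables $(x_l,x_j,z)$ through $\xi_B$.
Exchanging $l$ and $j$ if necessary, all contacts between its roots have
positive $l$-th coordinate, so these roots lie in $\Gamma_lB$. The roots
in $B$ coincide on $x_j=0$. Hence the restriction to $x_j=0$ is $f^k$,
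with $f$ irreducible and $m_B\mid k$. Since $1$ is not an eigenvalue of
$f$ on $H^1$, every $k$-th root of unity is a zero of $\zmon(f^k)$. Now
apply Lemma~\ref{restr}.

Conversely, every eigenvalue $\theta$ is a zero or pole of the monodromy
zeta function at some nearby point \cite[Lemma 4.6]{de2}. Let $I$ be the
set of indices of the $x_l$ vanishing at this point, and $R'$ the set of
roots passing through it. If $\#R'\le1$, then (a) holds. Otherwise the
germ at this point is quasi-ordinary, with contacts projected to $\bq^I$.
Lemma~\ref{restr} gives $l\in I$, with $N_j=0$ for $j\in I\setminus\{l\}$,
such that $\theta$ is a zero or pole of $\zmon(f)$. Here $f$ is the
restriction of $h$ to the $(x_l,z)$-plane through the point. Two roots
become equal in $f$ exactly when their contact has a positive coordinate
in $I\setminus\{l\}$. The other pairs keep the $l$-th coordinate of their
contact. Apply Lemma~\ref{curve}(2) on the minimal resolution of $x_lf$.

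In the first alternative, $E$ comes from a cluster of roots of $f$, hence
from an $l$-node of $h$. It has the same multiplicity as the corresponding
$E_{B,l}$, and the same behaviour at $\infty$. Its finite $f$-points are
limits of $h$-points of $E_{B,l}$. If $u=0$ is not an $f$-point, it is not
an $h$-point of $E_{B,l}$, and $N_P$ modulo $N_{B,l}$ is the same on both
curves. So (b) holds.

In the second alternative $N_l=0$, so $\lambda_{R',l}>0$. Let $B$ be the
set of roots which become equal to a given one. Then $e\mid m_B$ and
$R'=\Gamma_lB$. If $B$ is a single root, (a) holds. Otherwise $B$ is an
$l$-initial cluster. Moreover $\lambda_{B,j}>0=\lambda_{B^\uparrow,j}$ for
some $j\in I\setminus\{l\}$, so $B$ is $j$-initial and (c) holds.
\end{proof}

\section{Allowed forms and special candidate poles}

\begin{defini}\label{allowed}
A form \eqref{form} is \emph{allowed} if it satisfies two conditions.
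\begin{enumerate}[\rm({A}1)]
\item For every leg, $c_B/n_B\notin\bz\setminus\{1\}$.
\item For every non-void $l$-initial cluster $B$,
$a_\infty(-\alpha_{B,l})\notin\bz\setminus\{1\}$, unless $(B,l)$ is
\emph{exempt}. This means that $\alpha_{B,l}\in\bz$, or $B$ is
$l$-protected, or $E_{B,l}$ has at least three essential points.
\end{enumerate}
\end{defini}

By \eqref{ainf} and Lemma~\ref{small}(1), every form supported on $h$ is
allowed. This is Theorem~\ref{C}(1).

\begin{prop}\label{key}
Let $\omega$ be allowed, and let $\alpha$ be a real number with
$\exp(-2\pi i\alpha)\notin\Eig(h)$. Let $B$ be a non-void cluster with
$\Lambda_{B,l}(-\alpha)=0$. Then $l$ is the only such index, $B$ is
$l$-initial, and $a_\infty(-\alpha)=1$. Two finite punctures have opposite
non-integral values $a_P(-\alpha)$. If there is a third one, it is a leg
with value $1$.
\end{prop}

\begin{proof}
By Proposition~\ref{eig}, $\lambda_{B,l}>0$ and $E_{B,l}$ has at most two
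essential points. So the number $r$ of its finite $h$-points is $1$ or
$2$. If $B$ is $l$-initial and $a_\infty(-\alpha)\in\bz$, then
$\alpha m_B\in\bz$. In that case Proposition~\ref{eig} excludes all the
exemptions, and (A2) gives $a_\infty(-\alpha)=1$.

Suppose $r=1$. Every cluster of the $l$-node has one $l$-orbit of
children, and this is impossible for a cluster $C$ with $n_{C,l}=1$. So
the node consists of $B$ alone, $B$ is simple with $n_B=n_{B,l}$, and
$a_P(-\alpha)=b_P$ for its three punctures. By (A1) the leg is essential,
so $\infty$ is not. Hence $B$ is $l$-initial and $a_\infty(-\alpha)=1$.
The other two values are opposite by \eqref{sum}.

Suppose $r=2$. Then neither $\infty$ nor a fixed leg is essential, and the
two $h$-points have $b_P\notin\bz$ by Lemma~\ref{curve}(1). By (A1), every
cluster $C$ of the node with one $l$-orbit of children is void, and so
$w_C/n$ is the function $w$ of its children. Thus $B$ is, up to
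conjugation, the unique cluster of the node with two $l$-orbits. It is
$l$-initial, $w_B(-\alpha)/n_{B,l}=-b_\infty$ is an integer, and
$c_B/n_{B,l}$ is an integer if $B$ has a leg. There are two cases.

If $n_B=n_{B,l}$, the two $l$-orbits are punctures with values
$b_P\notin\bz$. The value at $\infty$ and at the leg, if any, is an
integer, hence equal to $1$.

Otherwise $B$ is simple and $n_B=2n_{B,l}$. By (A1) the value at the leg
lies in $\frac12+\bz$. The value at the children is not an integer, and
$a_\infty(-\alpha)\in\frac12\bz$. By \eqref{sum}, $a_\infty(-\alpha)$ is
an integer, hence equal to $1$. In both cases \eqref{sum} shows that the
two non-integral values are opposite.

Finally, a second index would make $B$ protected with
$\alpha m_B\in\bz$, contrary to Proposition~\ref{eig}(c).
\end{proof}

The next notion is close to the special faces of \cite[\S6]{aclm}.

\begin{defini}
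A cluster $B$ is \emph{$l$-special} if $N_l=\lambda_{B^\uparrow,l}=0$ and
$\lambda_{B,l}=1/n$, where either $n=1$ and $B$ has two children, or $n>1$
and $B$ has exactly $n$ non-central children.
\end{defini}

Such a cluster is $l$-initial, and $N_{B,l}=m_B$.

\begin{cor}\label{special}
Let $\omega$ be supported on $h$.
\begin{enumerate}[\rm(1)]
\item If $\exp(-2\pi i\alpha)\notin\Eig(h)$ and
$\Lambda_{B,l}(-\alpha)=0$, then $l$ is unique and $B$ is $l$-special.
Neither $w_B$ nor the functions $w_{B'}$ of its children vanish at
$-\alpha$. If $n=1$, the two children have different functions $w_{B'}$.
\item If $\lambda_{B,l}>0$ and $B$ is not $l$-special, then $N_{B,l}$ is
the order of an element of $\Eig(h)$.
\end{enumerate}
\end{cor}

\begin{proof}
No cluster is void. By Lemma~\ref{small}(1) all $\rho_k$ are small, and
$\rho_k$ is an integer only if $k=1$ and $\beta_1=1$. Now (1) follows from
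Proposition~\ref{key} and \eqref{ainf}, since a leg has value $1/n_B\ne1$.

For (2), suppose that $e=N_{B,l}$ is not such an order. Then $E_{B,l}$ has
at most two $e$-essential points. By \eqref{bP} these include all points
with $b_P\notin\bz$, in particular a fixed leg. So each cluster of the
$l$-node leads to $e$-essential points in at least two directions. Hence
the node consists of $B$ alone, there are exactly two such directions, and
$\infty$ is not $e$-essential. Thus $B$ is $l$-initial with
$\rho_k=b_\infty\in\bz$. So $k=1$ and $\beta_1=1$, and $B$ is $l$-special.
\end{proof}

\section{The Igusa zeta function}

In this section $h\in K[x,z]$ is quasi-ordinary at $0$, and
$\omega=g\,dx\wedge dz$ is supported on $h$. The roots are algebraic
series, so they converge over $\bc$ and over a finite extension of $K$.

\subsection{Decomposition of the integral}

Choose $\varepsilon\le1$ such that $\chi$ is trivial on
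$\{|u-1|<\varepsilon\}$, and write $a\approx b$ if $|a/b-1|<\varepsilon$.
Let $\Delta\ni0$ be an open disc and $D\ni0$ a cube. For $x\in D$ with
non-zero coordinates, choose $x^{1/Q}\in\overline K^d$ and evaluate all
series there.

An element $\sigma\in\operatorname{Gal}(\overline K/K)$ acts on these
values through an automorphism of $\overline K[[x^{1/Q}]]$: apply $\sigma$
to the coefficients, and multiply each $x_l^{1/Q}$ by the root of unity by
which $\sigma$ multiplies its value. This automorphism permutes $R$ and
preserves contacts, multiplicities and exponents. A cluster or root is
\emph{rational at $x$} if it is fixed by all these automorphisms.

For $B\ne R$, let $\Delta_B\subset\overline K$ be the open disc with centre
$\xi_B$ and radius $\varepsilon\min|\xi_B-\xi_C|$, where $C$ runs over the
clusters and roots disjoint from $B$. Put $\Delta_R:=\Delta$. We require:
\begin{enumerate}[(i)]
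\item the unit factors of $h$ and $g$, and the series $\xi_B-\xi_C$ for
disjoint $B,C$, are $\approx$ their leading terms on $D\times\Delta$;
\item $\xi_R\in\Delta$, and $|\xi_C-\xi_B|<\varepsilon\rad\Delta_B$ for
$C\subset B$;
\item $|\xi_{B'}-\xi_B-u_{B'}x^{\lambda_B}|<\varepsilon\rad\Delta_{B'}$
for every child $B'$ of $B$.
\end{enumerate}
Since $\rad\Delta_B$ is comparable to $|x^{\lambda_{B^\uparrow}}|$, these
conditions hold if $\Delta$ is small and $D$ is small in terms of $\Delta$
and $\varepsilon$.

Let $C_B$ be the leading monomial of
$\mathrm{unit}\cdot x^N\prod_{\zeta\notin B}(\xi_B-\zeta)^{m_\zeta}$. Put
\[
h_B^+:=C_B\prod_{B'\text{ child}}(z-u_{B'}x^{\lambda_B})^{m_{B'}},
\qquad h_B^-:=C_Bz^{m_B},
\]
and define $g_B^\pm$ in the same way from $g$. If $B$ is rational at $x$,
these polynomials lie in $K[z]$, and we set
$F_B^\pm:=\chi(h_B^\pm)|h_B^\pm|^s|g_B^\pm|$. For an orbit $O$ of clusters
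under $\Gamma$ and the Galois action on coefficients, define
\[
J_O(x):=|x_1\cdots x_d|\sum_{\substack{B\in O\\ \text{rational at }x}}
\int_K(F_B^+-F_B^-)\,|dz|,\qquad
J_0(x):=|x_1\cdots x_d|\int_\Delta F_R^-\,|dz| .
\]
The integrands $F_B^+-F_B^-$ have compact support. Write
$d^\times x=|dx|/|x_1\cdots x_d|$.

\begin{prop}\label{decomp}
Under {\rm(i)--(iii)}, for $\Re s>0$,
\begin{equation}\label{J}
|x_1\cdots x_d|\int_\Delta\chi(h)|h|^s|g|\,|dz|=J_0(x)+\sum_OJ_O(x).
\end{equation}
For $B\in O$ and $t\in K^\times$, the substitution
$x_l\mapsto t^{\kappa_{B,l}}x_l$ multiplies $J_O$ by
$\chi(t)^{N_{B,l}}|t|^{\nu_{B,l}+sN_{B,l}}$. The same holds for $J_0$,
with the data $\kappa=1$, $N_l$, $\nu_l$.
\end{prop}

\begin{proof}
First use the exact centres: put
$\tilde h_B^+=C_B\prod_{B'}(z-\xi_{B'})^{m_{B'}}$ and
$\tilde h_B^-=C_B(z-\xi_B)^{m_B}$. The discs $\Delta_{B'}$ of the children
are disjoint and lie in $\Delta_B$. By (i) and (ii),
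\begin{itemize}
\item $\tilde h_B^+\approx\tilde h_B^-$ outside $\Delta_B$;
\item $\tilde h_B^+\approx\tilde h_{B'}^-$ on $\Delta_{B'}$;
\item $\tilde h_B^+\approx h$ on $\Delta_B$ minus the discs of those
children which are clusters.
\end{itemize}
The same holds for $g$. Distinct conjugates have disjoint discs, so
$\Delta_B$ meets $K$ only if $B$ is rational. Summing along the chain of
discs which contain a given $z\in K$, we get the pointwise identity
\[
\mathbf 1_\Delta\,\chi(h)|h|^s|g|=\mathbf 1_\Delta\tilde F_R^-
+\sum_{B\text{ rational}}(\tilde F_B^+-\tilde F_B^-).
\]
In the term of $B$, translate $z$ by $\xi_B\in K$, and then move each point
$\xi_{B'}-\xi_B$ to $u_{B'}x^{\lambda_B}$. By (iii), this move changes the
integrand only on the discs $\Delta_{B'}$. On such a disc which meets $K$,
it acts by a translation in $K$ preserving the disc. This proves
\eqref{J}.

The substitution multiplies each $x^\mu$ with $\mu\in M_B+\bz\lambda_B$ by
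an integral power of $t$. So it does not change which $B\in O$ are
rational. The change of variable
$z\mapsto t^{\kappa_{B,l}\lambda_{B,l}}z$ gives the stated factor.
\end{proof}

The subgroup of $\kappa$-th powers has finite index in $K^\times$. Hence
$\int_DJ_O\,d^\times x$ is a finite linear combination of values
$J_O(b)$, each multiplied by a product
\begin{equation}\label{tate}
\prod_{l=1}^d\int_{|t|\le r_l}\chi(t)^{N_{B,l}}
|t|^{\nu_{B,l}+sN_{B,l}}\,d^\times t .
\end{equation}

\subsection{Monodromy conjecture}

\begin{proof}[Proof of Theorem~\ref{A}]
Fix $x^0\in K^d$. Near $x^0$, the function $\Phi$ depends only on $z$, and
it is a linear combination of indicator functions of small discs. Cubes in
$K^d$ are nested or disjoint. By compactness and translation, it is
therefore enough to treat $\Phi=\mathbf 1_{D\times\Delta}$ under
(i)--(iii).

Put $\alpha=-\Re s_0$ and suppose $\exp(-2\pi i\alpha)\notin\Eig(h)$. Call
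$O$ \emph{resonant} if $\Lambda_{B,l}(-\alpha)=0$ for $B\in O$ and some
$l$.

Let $O$ be resonant, and apply Corollary~\ref{special}(1). For fixed $x$,
the poles of $J_O(x)$ lie on the lines $\Re w_B=0$ and $\Re w_{B'}=0$, so
$s_0$ is not one of them. Now fix the $x_j$ with $j\ne l$. Rationality of
$B$ does not depend on $x_l$, and for rational $B$
\begin{equation}\label{model}
h_B^+=C_Bz^{m_0}(z^n-bx_l)^{m_1}\quad(n>1),\qquad
h_B^+=C_B(z-b_1x_l)^{m_1}(z-b_2x_l)^{m_2}\quad(n=1).
\end{equation}
Here $m_0\ge0$, and $C_B$ and $b$ lie in $K^\times$ and do not involve
$x_l$. Also $b_1,b_2\in K$, because children with different functions $w$
are not conjugate. The two factors are thus coordinates on the
$(x_l,z)$-plane. In these coordinates $g_B^+$ is a monomial, as $\nu_l=1$.
So the integral of $F_B^+-F_B^-$ over $x_l$ and $z$ has poles only on the
same lines as before. Integration in the remaining variables adds the
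factors \eqref{tate} with $j\ne l$, which are regular at $s_0$. Hence
$\int_DJ_O\,d^\times x$ is regular at $s_0$.

Let $J'$ be the sum of $J_0$ and the non-resonant $J_O$. For fixed $x$ the
left side of \eqref{J} has poles only where $\Re w_\zeta=0$ for a root
$\zeta$, hence not at $s_0$. So $J'(x)$ is regular at $s_0$, and so is
$j(k):=\int_{\ord x=k}J'\,d^\times x$.

Let $S_l$ be the shift $k_l\mapsto k_l+1$. By Proposition~\ref{decomp},
$j$ is annihilated by a product $G_l(S_l)$ of operators
$S_l^{\kappa}-q^{-\kappa\Lambda(s)}$, each with $\Lambda(-\alpha)\ne0$.
Therefore $\prod_lG_l(1)\cdot\sum_kj(k)$ is a finite combination of values
of $j$ with entire coefficients. No $G_l(1)$ vanishes at $s_0$. Hence
$\int_DJ'\,d^\times x$ is also regular at $s_0$.
\end{proof}

\subsection{Holomorphy conjecture}

\begin{proof}[Proof of Theorem~\ref{B}]
(1) Let $e$ be the order of $\chi$. Call a cluster $B$ \emph{active} if
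$e\mid N_{B,j}$ for all $j$. By \eqref{tate}, only active clusters
contribute to the integral.

Let $B$ be active. By Corollary~\ref{special}(2), for each $j$ either
$B$ is $j$-special or $\lambda_{B,j}=N_j=0$. Two special directions would
make $B$ protected with $e\mid m_B$, contrary to Proposition~\ref{eig}.
Hence $N=0$ and $\lambda_B$ has a single non-zero coordinate
$\lambda_{B,l}=1/n$. Then $\lambda_{B^\uparrow}=0$, so $B=R$.

The term $J_0$ contributes only if $e$ divides $m_R$ and all the $N_j$.
This forces $N=0$ and $\#R\ge2$, and then $R$ is active. So either the
whole integral is zero, or $R$ is active and the integral equals
$\int_{D\times\Delta}F_R^+$, with $h_R^+$ as in \eqref{model}.

Let $B'$ be a non-central child of $R$. We claim that $e\nmid m_{B'}$.
This is clear if $B'$ is a root. For a cluster,
\[
N_{B',j}=\kappa_{B',j}\big(m_R\lambda_{R,j}
+m_{B'}(\lambda_{B',j}-\lambda_{R,j})\big),
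\]
where $e\mid m_R$ and $\lambda_R\in M_{B'}$. So $e\mid m_{B'}$ would make
$B'$ active, which is impossible.

If $n>1$, the integral in $x_l$ therefore vanishes whenever $z^n/b$ lies
in the range of $x_l$. On the rest of $D\times\Delta$ the polynomial
$h_R^+$ has no zero, so the integral is entire. If $n=1$ and
$b_1,b_2\in K$, both coordinates $z-b_ix_l$ carry characters which are
non-trivial on $\mathcal O^\times$, and the integral is again entire.

In the remaining case the tangent cone is a pair of hyperplanes conjugate
over $L=K(b_1)$, so $L/K$ is unramified. In the coordinate
$z-b_1x_l\in L$, the integrand is a power of the absolute value times
$\chi^{m_1}\circ N_{L/K}$. The norm is surjective on units, so this
character is non-trivial on the units of $L$. There is no pole.

(2) By Igusa's theorem, see \cite{de1}, a pole can occur only if $e$
divides a multiplicity of $h$ in a fixed embedded resolution over $F$. For
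large $p$ such a character is trivial on $1+\mathfrak p$, and we may take
$\varepsilon=1$. By Eisenstein's theorem, at almost all places the finitely
many algebraic series involved have integral coefficients. At almost all
places the leading coefficients in (i) are units, and the exception in (1)
does not occur. Then (i)--(iii) hold for $D=\mathfrak p^d$ and
$\Delta=\{|z|<1\}$, and the proof of (1) applies.
\end{proof}

\begin{ejem}\label{ex1}
Take $h=z^2-px^2$ over $\bq_p$ with $p$ odd, the standard form, and the
quadratic character $\chi$. Here $\Eig(h)=\{1\}$. But $h$ is the norm form
of $\bq_p(\sqrt p)$, and $\chi(h)$ is trivial on the units of this field.
So the integral over any compact open neighbourhood of $0$ has a pole on
the line $\Re s=-1$.
\end{ejem}

\section{Generalized monodromy conjecture}

\subsection{Poles give eigenvalues}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
Suppose $\exp(-2\pi i\alpha)\notin\Eig(h)$, and call $B$ resonant if
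$\Pi_B(-\alpha)=0$. For resonant $B$, either $B$ is void and $V_B=0$, or
Proposition~\ref{key} shows that $\Pi_B$ has a simple zero at $-\alpha$
and that $V_B(-\alpha)=0$. So these terms of Proposition~\ref{formula} are
regular at $-\alpha$.

Neither $\Pi_{R^\uparrow}$ nor any $w_\zeta$ vanishes at $-\alpha$. The
remaining terms can thus have a pole only through a cluster $B$ with
$w_B(-\alpha)=0$. By \eqref{Lambda}, $w_B$ divides
$\Pi_B-\Pi_{B^\uparrow}$. So $B$ and $B^\uparrow$ are either both resonant
or both non-resonant. In the second case the two occurrences of $1/w_B$
combine into the edge term in \eqref{pieces}, which is regular at
$-\alpha$.
\end{proof}

\begin{ejem}\label{ex2}
For $h=x^2(z^2-x)$ the form $\omega=z\,dx\wedge dz$ is allowed. The set
$\Eig(h)$ consists of $1$ and the cube roots of $-1$. The resolution has a
divisor with data $(N,\nu)=(6,4)$, and its neighbours have data $(3,3)$,
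$(2,1)$ and $(1,1)$. By Denef's formula \cite{de1}, for trivial $\chi$ and
large $p$ the residue of $I_0$ at $q^{s}=-q^{-2/3}$ is a non-zero multiple
of
\[
q-2-(q-1)\Big(\frac1{q+1}+\frac1{1-q^{-1/3}}+\frac1{1+q^{1/3}}\Big)<0 .
\]
So $I_0$ has a pole with real part $-2/3$, although
$\exp(-4\pi i/3)\notin\Eig(h)$.
\end{ejem}

\subsection{Eigenvalues come from poles}

Call the exponent of a leg \emph{reduced} if $c_B\le n_B$.

\begin{lema}\label{digits}
For any cluster or root $B$ and any integer $W\ge1$, the exponents on
$\Gamma\widehat B$ can be chosen, with all legs reduced, so that
$w_B(0)=W$.
\end{lema}

\begin{proof}
For a root this is clear. If $n_B=1$, give the value $W$ to one child. If
there is a central child, give it the value $W$. Otherwise write
$W=c_B+n_B(W'-1)$ with $1\le c_B\le n_B$, and give the value $W'$ to one
orbit of children. The other children get the value $1$. Conclude by
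induction.
\end{proof}

We now prove Theorem~\ref{C}(3). Let $\theta\in\Eig(h)$, and write
$\theta=\exp(-2\pi i\alpha)$ with $\alpha$ a large rational number. In
Steps 1--4 we assume that case (a) of Proposition~\ref{eig} does not hold.
In case (b), let $B_0$ be the largest cluster of the $l$-node given there,
and let $r$ be the number of finite $h$-points of $E_{B_0,l}$. In case
(c), let $B_0$ be minimal among the $l$-protected clusters with
$\alpha m_{B_0}\in\bz$. In both cases $\alpha N_{B_0,l}\in\bz$.

\begin{paso} A form with $\alpha_{B_0,l}=\alpha$.\end{paso}

Consider $A=B_0$, and all clusters $A\supsetneq B_0$ with $n_{A,l}>1$ whose
child containing $B_0$ is not central. To each we attach a \emph{digit} in
$[1,n_{A,l}]$. For $A=B_0$ the digit is $w_{B_0}(0)$. For the others it is
the value $w(0)$ of the central child or leg of $A$. By
Lemma~\ref{digits}, any choice of digits is realized with reduced legs,
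all remaining exponents being $1$.

Raising the digit of $A$ by one adds to $\Lambda_{B_0}(0)$ the vector
$\lambda_A$ and the contacts of $A$ with its other conjugates. These
contacts lie in $M_A$. The group $\kappa_{B_0,l}^{-1}\bz$ is obtained from
$\bz$ by adjoining the $\lambda_{A,l}$ one after the other, with indices
$n_{A,l}$. So the digits give every class of $\Lambda_{B_0,l}(0)$ in
$\kappa_{B_0,l}^{-1}\bz/\bz$. We choose them, and then a large $\nu_l$, so
that $\Lambda_{B_0,l}(-\alpha)=0$.

\begin{paso} Making the form allowed.\end{paso}

If $N_l>0$ there is no $l$-initial cluster. Suppose $N_l=0$, and let
$B_1\supset\dots\supset B_t$ be the $l$-initial clusters containing $B_0$.
The integer $i_t$ is large. By \eqref{chain}, the exponents
$\nu_l,c_1,\dots,c_{t-1}$ affect $\Lambda_{B_0,l}$ only through $i_t$. We
first arrange (A2) in the direction $l$ at $B_t$ and below it, without
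changing $\Lambda_{B_0,l}$.

\begin{enumerate}[(I)]
\item Suppose $B_t\ne B_0$. Then $B_t$ has at least two $l$-orbits of
children, and no smaller cluster is $l$-initial. If \eqref{ainf} is an
integer $j>1$ for $k=t$, divide $i_t$ by $j$. Compensate by raising
$w_{B_t}(0)$ by $(j-1)n_{B_t}$, at a finite puncture other than the one
containing $B_0$. If $B_t$ is not simple, use an orbit of children and
Lemma~\ref{digits}. If $B_t$ is simple, use its leg. Its exponent was at
most $n_t<n_{B_t}$, so it remains non-divisible by $n_{B_t}$.

\item Suppose $B_t=B_0$, in case (b) with $r=1$. Then $B_0$ is simple,
$n_{B_0}=n_t$, and both the leg and $\infty$ are essential. So
$\beta_t\nmid i_t$. Subtract a multiple $j\beta_t$ from $i_t$ to get
$0<\rho_t<1$, and raise $w(0)$ by $j$ on the children of $B_0$ using
Lemma~\ref{digits}. Lemma~\ref{small}(1) gives (A2) further down.

\item In the remaining cases all $l$-initial clusters inside $B_t=B_0$ are
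exempt. In case (b) with $r\ge2$ they lie in the $l$-node of $B_0$, and in
case (c) they are $l$-protected.
\end{enumerate}

Next realize the chosen value of $i_t$ by Lemma~\ref{small}(2).

The $l$-chains whose first cluster is not conjugate to $B_1$ have no
influence on $\Lambda_{B_0,l}$. In each maximal one, make all simple
clusters void. Only the last cluster $C$ can be non-simple. If
\eqref{ainf} is an integer $j$ for this $C$, use Lemma~\ref{digits} to
make $\alpha_{C,l}=(w_C(0)+jn_C)/m_C$ an integer.

Now (A1) holds everywhere, and (A2) holds in the direction $l$. All
non-reduced legs belong to $l$-initial clusters. Consider a $j$-chain with
$j\ne l$. From its first non-reduced leg onwards, its clusters are
$j$-protected. The earlier ones satisfy (A2) by Lemma~\ref{small}(1),
because $\nu_j=1$. So the form is allowed.

\begin{paso} A non-void cluster with this candidate pole.\end{paso}

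In case (b) with $r=1$, take $B=B_0$; its leg is essential. In case (b)
with $r\ge2$, take a cluster $B$ of the $l$-node with at least two
$l$-orbits of children. If it is simple, the bound
$w_{B_0}(0)\le n_{B_0,l}$ gives $c_B\le n_{B,l}<n_B$.

In case (c), take $B=B_0=B_t$, and suppose that it is void. Then
$n_B=n_t$, and \eqref{chain} gives $\beta_tw_{B'}(-\alpha)=-i_t$ for a
child $B'$. So $\alpha m_{B'}\in\beta_t^{-1}\bz\cap n_t^{-1}\bz=\bz$. This
gives case (a) or contradicts minimality. Thus in every case $B$ is
non-void and $\alpha_{B,l}=\alpha$.

Call \emph{movable} the exponents of the roots of $h$, and those of the
legs of the non-void simple clusters contained in $B$. Every non-void
$C\subset B$ has two finite punctures carrying movable exponents, the
first of them consisting of roots. Let $a_1^C$ and $a_2^C$ be their
values. We have
\begin{equation}\label{nonzero}
(a_1^B+a_2^B)(-\alpha)\ne0 .
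\end{equation}
Indeed, in situation (II) this number is $1-\rho_t$. Otherwise the
exponents on $\widehat B$ are bounded independently of $\alpha$, so the
number is negative for large $\alpha$.

Adding sufficiently divisible positive integers to the movable exponents
preserves $\alpha_{B,l}$ modulo $\bz$, and it keeps the form allowed. To
see this, note that voidness, the exemptions and the non-integrality
conditions are all preserved. The number \eqref{ainf} changes only if a
movable leg occurs earlier in the chain. In that case Step 2 shows that
the cluster is exempt, or that the number is non-integral by
Lemma~\ref{small}(1).

\begin{paso} The candidate pole does not cancel.\end{paso}

Regard the formula of Proposition~\ref{formula} as a rational function $Z$
of $s$ and the movable exponents. Let $H$ be the hyperplane
$\Lambda_{B,l}=0$. The allowed values found in Step 3 are Zariski dense.
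So it is enough to show that $Z$ has a pole along $H$.

For non-void $C\subset B$, choose a translation of the movable exponents
on $\Gamma\widehat C$ which adds $\tau$ to $a_1^C$ and $-\tau$ to $a_2^C$.
It fixes $w_C$, and therefore preserves $H$. It changes only the terms of
$C$ and of its subclusters. For $C=B$, such a translation can be made to
move any given root of $B$, with compensation at another puncture. Hence
$w_{C'}$ is non-constant on $H$ for every cluster or root
$C'\subsetneq B$. For the same reason $a_1^C+a_2^C$ is non-constant on $H$
if $C\ne B$. For $C=B$ it is non-zero on $H$ by \eqref{nonzero}.

Now let $C$ be minimal among the non-void clusters in $B$ such that $\Pi_C$
vanishes on $H$, and apply its translation. The terms of the smaller
clusters are zero or regular along $H$. The term of $C$ changes by
\[
\frac1{k_Cn_C\Pi_C}\Big(\frac1{a_1^C+\tau}+\frac1{a_2^C-\tau}
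-\frac1{a_1^C}-\frac1{a_2^C}\Big).
\]
For general $\tau$ this has a pole along $H$, because $a_1^C+a_2^C$ does
not vanish identically on $H$. So $Z$ and its translate are not both
regular along $H$. As the translation preserves $H$, the function $Z$ has
a pole along $H$.

\begin{paso} Case {\rm(a)}.\end{paso}

Take $c_\zeta=\alpha m_\zeta$ or $\nu_l=\alpha N_l$, and all other
exponents equal to $1$. This form is supported on $h$. Declare movable the
exponents of all roots and of the legs of all simple clusters. As in
Step~3, they can be varied in a Zariski dense set of allowed forms without
changing the class of the candidate pole modulo $\bz$.

In the first case take $H=\{w_\zeta=0\}$. For a cluster $C$, the function
$w_C$ involves two distinct movable exponents, and so does $\Lambda_{C,j}$
when $\lambda_{C,j}>0$. So exactly one term of $Z$ has a pole along $H$,
namely the one containing $1/w_\zeta$.

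In the second case take $H=\{\nu_l+sN_l=0\}$. No function $w$ and no sum
$a_1^C+a_2^C$ vanishes identically on $H$. If no $\Pi_C$ vanishes on $H$,
only the first term of $Z$ has a pole there. Otherwise the last paragraph
of Step~4 applies to a minimal such $C$. This completes the proof of
Theorem~\ref{C}.\qed

\end{document}
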